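\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{state}[theor]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\BBR}{\mathbb{R}}
\newcommand{\dd}{\partial}
\newcommand{\vph}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\Id}{{\mathrm d}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\EE}{{\mathsf E}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title{Virtual multi-soliton solutions of $N=2$ supersymmetric KdV equations
beyond the integrable cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

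\begin{abstract}
Kiselev and Hussin found that a soliton of Mathieu's $N=2$ supersymmetric
Korteweg--de Vries equation with $a=1$ or $a=4$ can decay spontaneously into a
slower soliton, without phase shifts. We prove that this effect does not need
integrability: in the class of superfields to which their solutions belong, it
occurs if and only if $a>0$. For each $a>0$, every soliton decays into every
slower one along some smooth solution defined for all times. We construct
$n$-soliton solutions with arbitrary wave numbers and phases on a half-line of
times, and we show that they exist for all times under a smallness condition
that is void at $a=1$ and $a=4$.
\end{abstract}

\paragraph*{Introduction.}
The unknown in Mathieu's $N=2$ supersymmetric Korteweg--de Vries
equation~\cite{Laberge,Labelle},
\begin{equation}\label{SKdV}
u_t=-u_{xxx}+3\bigl(u\cD_1\cD_2u\bigr)_x+\tfrac{a-1}{2}\bigl(\cD_1\cD_2u^2\bigr)_x
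 +3au^2u_x,\qquad \cD_j=\dd_{\theta_j}+\theta_j\dd_x,
\end{equation}
is an even complex superfield $u(x,t;\theta_1,\theta_2)$. The equation is known
to be completely integrable only for $a=-2,1,4$. For $a=1$ and $a=4$, Kiselev
and Hussin~\cite{KH} obtained the \emph{virtual} $n$-solitons. Such a solution
looks like the fastest of $n$ solitons at $t\ll0$ and turns into the slowest one
at $t\gg0$. Here we construct virtual $n$-solitons for \emph{every} $a>0$. They
have the form
\begin{equation}\label{Ansatz}
u=A\,\cD_1\cD_2\,h(x+\ii\theta_1\theta_2,t)
 =A\bigl(-\ii h_x+\theta_1\theta_2h_{xx}\bigr),\qquad A=\frac{a+2}{3a},
\end{equation}
with a real function $h$. They are labelled by the phases
\begin{equation}\label{Phases}
\eta_j=k_jx-\frac{k_j^3}{\delta}\,t+\log\alpha_j,\qquad
\delta=\frac{9a}{(a+2)^2},\qquad 0<k_1<\dots<k_n,\quad\alpha_j>0.
\end{equation}
We number the wave numbers in increasing order, and we put $k_0=0$, $\eta_0=0$.

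The results are the following. First, for all $a>0$, $n$, $k_j$, and $\alpha_j$
there is a solution on a half-line $t>T$ that splits, as $t\to+\infty$, into the
slowest soliton and $n-1$ fronts running ahead of it. Second, if the product of
$|(a-1)(a-4)|$ and a certain measure of the interaction is small, then
$T=-\infty$, the solution tends to the fastest soliton as $t\to-\infty$, and no
phase shift occurs. This contains the theorem of~\cite{KH}. Third, for every
$a>0$ and any given fastest and slowest solitons, the condition is met by a
suitable choice of the intermediate solitons. Finally, the range $a>0$ is exact,
because the solitons in question do not exist when $a\le0$.

In \S1 we review the known solutions and reduce~\eqref{SKdV} to a scalar
equation. In \S2 we construct single solitons and fronts and find a rule for
composing them. In \S3 this rule gives an approximate $n$-soliton, which we
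correct to an exact one. The results are collected in Theorem~\ref{Main} and its
corollary.

\paragraph*{\S1. Known virtual $n$-solitons for the $N=2$ super-KdV.}
Travelling waves of~\eqref{SKdV} were obtained in~\cite{AHW} by symmetry
reduction, for the few values of $a$ selected by a Painlev\'e test. The
$n$-solitons of~\cite{KH} are the superfields~\eqref{Ansatz} with
\begin{equation}\label{Tau}
h=\log\bigl(1+\ee^{\eta_1}+\dots+\ee^{\eta_n}\bigr),\qquad a\in\{1,4\};
\end{equation}
note that $\delta=1$ for these $a$, while $A=1$ and $A=\frac12$, respectively.
Bilinear forms and further solutions for $a=1$ and $a=4$, including solutions
with fission and fusion, are given in~\cite{Zhang,Delisle}. Delisle and
Hussin~\cite{DH} added odd constants to~\eqref{Tau} and explained its origin:
chiral superfields obey a scalar equation, and a logarithmic substitution
linearizes that equation only when $a=1$ or $a=4$. All multi-soliton solutions in
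these papers belong to the integrable cases, apart from the solutions
$u=\theta_1\theta_2u_{12}(x,t)$ that come from the ordinary KdV equation, whose
solitons do not decay.

We need the reduction from~\cite{DH} in a normalization that suits all $a>0$.
From now on we mostly use the reversed time $s=-t/\delta$, so that
$\eta_j=k_jx+k_j^3s+\log\alpha_j$.

\begin{lemma}\label{Reduction}
The superfield $u=-\ii v(x+\ii\theta_1\theta_2,t)$ solves~\eqref{SKdV} if and only if
\begin{equation}\label{Chiral}
v_t+\bigl(v_{xx}+(a+2)vv_x+av^3\bigr)_x=0.
\end{equation}
For $a>0$, the superfield~\eqref{Ansatz} solves~\eqref{SKdV} whenever
\begin{equation}\label{Pot}
\cR[h]:=\delta h_{xxx}+3h_xh_{xx}+h_x^3-h_s=0.
\end{equation}
\end{lemma}

\begin{proof}
The superfields $g(x+\ii\theta_1\theta_2)=g+\ii\theta_1\theta_2g_x$ form an
algebra on which $\cD_1\cD_2$ acts as $-\ii\dd_x$. This gives~\eqref{Chiral}. For
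the second claim put $v=Ah_x$ and use $\delta A=3/(a+2)$ and $\delta A^2=1/a$.
\end{proof}

For $a>0$ we have $0<\delta\le\frac98$, and
\[
\nu:=|1-\delta|=\frac{|(a-1)(a-4)|}{(a+2)^2}<1 .
\]

\begin{rem}
At $\delta=1$, equation~\eqref{Pot} is the potential Sharma--Tasso--Olver
equation, for which the fission of fronts is well known~\cite{WTL}. Solutions
that exist for all times and describe merging shocks are known for parabolic
conservation laws, see~\cite{Serre,GS}. Multiple fronts of a perturbed Burgers
equation were studied by formal expansions in~\cite{VZ}. These results do not
cover~\eqref{Pot} with $\delta\neq1$: it has no maximum principle, and its
viscosity $3h_x$ vanishes in the vacuum behind a soliton. We borrow three general
tools. They are the energy method for the potential of a monotone
shock~\cite{Pego,Goodman}, the dissipation that $\dd_x^3$ produces in
exponentially weighted spaces~\cite{Kato}, and the construction of multi-solitons
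as limits of solutions started at ever more distant times~\cite{Martel}. The
ingredients specific to this paper are the composition rule~\eqref{Compose} and
the family of weights~\eqref{Weight}, which give estimates uniform in the number
of solitons.
\end{rem}

\paragraph*{\S2. Solitons and fronts for the $N=2$ super-KdV with $a>0$.}
Except in part~(\ref{NoSol}) of the next proposition, $a$ lies in a fixed compact
set $J\subset(0,\infty)$, on which the constants may depend.

\begin{state}\label{Fronts}
\begin{enumerate}
\item\label{Profile}
For each $r\ge0$ there is a smooth function $F_r(z)$ on $\BBR$ whose derivative
$f=F_r'$ takes values in $(0,1)$ and, together with a function $P(z)\ge\frac23$,
satisfies
\begin{equation}\label{ODE}
f'=Pf(1-f),\qquad \delta P'=3(r+f)(1-P)+(1-2f)(1-\delta P^2).
\end{equation}
Moreover,
\begin{gather}
f\le\ee^{\frac23(z-F_r)},\qquad 1-f\le\ee^{-\frac23F_r},\qquad
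0\le F_r-\max(0,z)\le\tfrac32\ee^{-\frac23|z|},\label{Tails}\\
(1+r)\,\bigl|\dd_z^l(P-1)\bigr|\le C_l\,\nu\qquad(l\ge0),\label{PBound}
\end{gather}
where $C_l$ does not depend on~$r$.
\item\label{Comp}
Let $0\le p<q$, $r=p/(q-p)$, and $\eta=px+p^3s+\mathrm{const}$. For any smooth
function $G(x,s)$ put $U=G_x$ and $e=U-p$. Then
\begin{multline}\label{Compose}
\cR\bigl[\eta+F_r(G-\eta)\bigr]=f\,\cR[G]\\
+3f(1-f)\,e\,\bigl[(\delta P-1)U_x+r(1-P)\,e\,(U-q)\bigr],
\end{multline}
where $f$ and $P$ are evaluated at $G-\eta$.
\item\label{NoSol}
If $a\le0$, then~\eqref{Chiral} has no smooth real travelling wave that tends to
zero at one end of the line and to a finite limit $k\ne0$ at the other end.
\end{enumerate}
\end{state}

\begin{proof}
(\ref{Profile}) The number $\lambda=4/(3+\sqrt{9-8\delta})$ satisfies
$1-\delta\lambda^2=3(1-\lambda)$. Let $\Pi$ be the closed interval with the
endpoints $\lambda$ and $\delta^{-1/2}$. It contains $1$, lies in
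$[\frac23,\infty)$, and has length at most $C\nu$. The right-hand side of the
second equation in~\eqref{ODE} equals $3(r+f)(1-P)$ at $P=\delta^{-1/2}$, and it
equals $3(r+1-f)(1-P)$ at $P=\lambda$. Hence the rectangle $[0,1]\times\Pi$ is
positively invariant.

Take the orbit that starts at $(f,P)=(1/N,1)$ and shift $z$ so that
$f(0)=\frac12$. Since $f'\le Cf$, its starting time tends to $-\infty$ as
$N\to\infty$. A subsequence of these orbits converges to an orbit that stays in
the rectangle for all $z\in\BBR$ and has $f(0)=\frac12$. Along it $f$ increases
from $0$ to $1$, with exponential convergence at both ends. Put
$F_r=\int_{-\infty}^zf$, and shift $z$ again so that $F_r-z\to0$ as
$z\to+\infty$. Now integrate
\[
(\log f)'\ge\tfrac23(z-F_r)'\ \text{ over }[z,\infty),\qquad
-\bigl(\log(1-f)\bigr)'\ge\tfrac23F_r'\ \text{ over }(-\infty,z].
\]
This gives the first two bounds in~\eqref{Tails}. The third follows from them,
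because $F_r=\int_{-\infty}^zf$ and $F_r-z=\int_z^\infty(1-f)$.

The function $Y=P-1$ is $O(\nu)$ and satisfies
\[
\delta Y'=-3rY+S,\qquad S=-3fY+(1-2f)\bigl(1-\delta-\delta Y(2+Y)\bigr).
\]
Suppose that $Y,\dots,Y^{(l)}$ are $O(\nu)$ uniformly in $r$ and $z$. Then
$S^{(l)}=O(\nu)$. Since $Y^{(l)}$ is a bounded solution of
$\delta y'=-3ry+S^{(l)}$ on the whole line, we have
$3r|Y^{(l)}|\le\sup|S^{(l)}|$. This is~\eqref{PBound} for the given $l$. The same
equation then shows that $Y^{(l+1)}=O(\nu)$, so the induction continues.

(\ref{Comp}) The $x$-derivative of $\eta+F_r(G-\eta)$ is $V=p+fe$, and its
$s$-derivative is $(1-f)p^3+fG_s$. We have
\begin{gather*}
V_x=f'e^2+fU_x,\qquad V_{xx}=f''e^3+3f'eU_x+fU_{xx},\qquad V-U=-(1-f)e,\\
V^3-(1-f)p^3-fU^3=-f(1-f)e^2\bigl(3p+(1+f)e\bigr),
\end{gather*}
and $f''=f(1-f)\bigl(P'+(1-2f)P^2\bigr)$. Hence the left-hand side
of~\eqref{Compose} minus $f\cR[G]$ equals
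\[
f(1-f)\Bigl\{3(\delta P-1)eU_x+3p(P-1)e^2
+\bigl[\delta P'+\delta(1-2f)P^2+3fP-1-f\bigr]e^3\Bigr\}.
\]
By~\eqref{ODE}, the square bracket is $3r(1-P)$. Since $re-p=r(U-q)$, we
obtain~\eqref{Compose}.

(\ref{NoSol}) A wave $v(\xi)$, $\xi=x-ct$, satisfies
$\bigl(v'+\frac{a+2}2v^2\bigr)'=\mathrm{const}+cv-av^3$. As $v$ is bounded, the
limits of the right-hand side at both ends must vanish. Thus the constant is
zero, $c=ak^2$, and
\begin{equation}\label{Lienard}
v''+(a+2)vv'+|a|\,v\,(k^2-v^2)=0.
\end{equation}
If $a=0$, then $v'+v^2$ is constant. So $v'$ has limits at both ends, these must
be zero, and $k=0$, a contradiction. Let $a<0$. Equation~\eqref{Lienard} is
invariant under $v(\xi)\mapsto-v(2\xi_0-\xi)$. If $v(\xi_0)=0$, then by uniqueness
$v$ is odd about $\xi_0$, which contradicts its limits. Hence $\rho=v'/v$ is
defined everywhere. On a half-line where $v$ is small,
\[
\rho'=-\rho^2-(a+2)v\rho-|a|(k^2-v^2)\le-\tfrac12\bigl(\rho^2+|a|k^2\bigr).
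\]
The derivative of the bounded function $\arctan\bigl(\rho/\sqrt{|a|k^2}\bigr)$ is
then at most a negative constant on a half-line, which is impossible.
\end{proof}

We fix one function $F_r$ for each $r$. The right-hand side of~\eqref{Compose}
vanishes for $G=qx+q^3s+\mathrm{const}$. Therefore
\begin{equation}\label{Waves}
h=F_0(\eta_j)\qquad\text{and}\qquad
h=\eta_{j-1}+F_{r_j}(\eta_j-\eta_{j-1}),\quad r_j=\frac{k_{j-1}}{k_j-k_{j-1}},
\end{equation}
are exact solutions of~\eqref{Pot}. The first is the \emph{soliton} with the wave
number $k_j$. The second is a \emph{front}, across which $h_x$ rises from
$k_{j-1}$ to $k_j$. For $j=1$ the two coincide.

\begin{rem}
If $a\in\{1,4\}$, then $P\equiv1$ and $F_r(z)=\log(1+\ee^z)$. For other $a$,
equation~\eqref{ODE} shows that $P$ is not constant, so the soliton is not of
Hirota's form. This is why it escapes the non-existence statement
in~\cite[Proposition~1(iv)]{KH}.
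\end{rem}

\paragraph*{\S3. New virtual $n$-solitons for the $N=2$ super-KdV with $a>0$.}
Let $n\ge2$. We nest the fronts~\eqref{Waves} in one another:
\begin{equation}\label{Nest}
H_n=\eta_n,\qquad H_{j-1}=\eta_{j-1}+F_{r_j}(H_j-\eta_{j-1}),\qquad H=H_0 .
\end{equation}
For $a\in\{1,4\}$, the function $H$ is exactly~\eqref{Tau}. For other $a$ it is
an approximate solution. By~\eqref{Tails}, $H_j\ge\max_{l\ge j}\eta_l$. We put
\[
V=H_x,\qquad R=\cR[H],\qquad \pi_j=\ee^{\eta_j-H}\le1,\qquad \veps_{ij}=k_j-k_i,
\]
and $|\vph|_l=\sum_{p=0}^l|\dd_x^p\vph|$. Pairs $i<j$ always range over
$1\le i<j\le n$.

Fix $K\ge k_n/k_2$. The symmetry $h(x,s)\mapsto h(\kappa x,\kappa^3s)$ allows us
to assume that $k_2=1$, so that $1\le k_j\le K$ for $j\ge2$. From now on,
\emph{the constants $C$, $C_l$ depend only on $J$, $K$, and the order $l$ of
differentiation}. In particular, they do not depend on $n$, on the gaps
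$\veps_{ij}$, or on the $\alpha_j$. The constants $C'$, $\gamma>0$, and those
implied by $O(\cdot)$ may depend on all the data.

\begin{lemma}\label{Back}
All $x$-derivatives of $V$ and $H_s$ are bounded by constants $C_l$, and
\begin{gather}
0\le V\le K,\qquad 0\le V_x\le CV,\qquad |V_{xx}|+|H_s-V^3|\le CV_x,\label{Struct}\\
|R|_l\le C_l\,\nu\sum_{i<j}R_{ij},\qquad
R_{ij}=\veps_{ij}^2(\pi_i\pi_j)^{1/3}\bigl(\chi_{ij}\veps_{ij}+\pi_0^{2/3}\bigr).
\label{Resid}
\end{gather}
Here $\chi_{ij}=0$ if $j=i+1$, and $\chi_{ij}=1$ otherwise.
\end{lemma}

\begin{proof}
Let $f_j$, $P_j$ be the functions $f$, $P$ for $r=r_j$, evaluated at
$H_j-\eta_{j-1}$, and let $f_{n+1}=0$. Put $U_j=\dd_xH_j$, $e_j=U_j-k_{j-1}$, and
$\Lambda_{jl}=f_{j+1}\cdots f_l$, with $\Lambda_{jj}=1$. Then
\[
U_{j-1}-k_{j-1}=f_je_j,\qquad U_j-U_{j-1}=(1-f_j)e_j .
\]
Let $\EE_j$ and $\Var_j$ denote the mean and the variance for the probability
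distribution that gives the value $k=k_l$ the mass $\Lambda_{jl}(1-f_{l+1})$,
$j\le l\le n$. Descending induction on $j$ shows that $U_j=\EE_jk$,
$\dd_sH_j=\EE_jk^3$, and
\begin{equation}\label{VarForm}
\dd_xU_j=\sum_{l>j}P_l\Lambda_{jl}(1-f_l)e_l^2,\qquad
\Var_jk=\sum_{l>j}\Lambda_{jl}(1-f_l)e_l^2 .
\end{equation}
Consequently,
\begin{equation}\label{VarComp}
\tfrac23\Var_jk\le\dd_xU_j\le C\Var_jk\le C\,\EE_j(k-k_j)^2\le CK(U_j-k_j).
\end{equation}
By telescoping, we also have
\begin{equation}\label{LambdaX}
\dd_x\Lambda_{jl}=\Lambda_{jl}\sum_{j<p\le l}P_p(1-f_p)e_p\le CK\Lambda_{jl}.
\end{equation}

Call a function $X\ge0$ \emph{regular to order $d$} if $|X|_d\le C_dX$. This
property is preserved by sums of any length and by products of boundedly many
factors. Suppose that all $e_j$ and $\Lambda_{jl}$ are regular to order $d$,
which is trivial for $d=0$. Since $e_j\le K$, the chain rule together
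with~\eqref{ODE} and~\eqref{PBound} shows that $f_j$, $1-f_j$, and $P_j$ are
regular to order $d$. By~\eqref{VarForm} and~\eqref{LambdaX}, so are
$\dd_xe_j=\dd_xU_j$ and $\dd_x\Lambda_{jl}$. These two functions are at most
$Ce_j$ and $C\Lambda_{jl}$, respectively. Hence $e_j$ and $\Lambda_{jl}$ are
regular to order $d+1$. All the functions just mentioned, and also
$V_x=\dd_xU_0$ and $H_s=\EE_0k^3$, are therefore regular to every order. Together
with~\eqref{VarComp} for $j=0$ and the identity
$H_s-V^3=\EE_0\bigl[(k-V)^2(k+2V)\bigr]$, this proves all claims
except~\eqref{Resid}.

Put $w_l=\Lambda_{0l}(1-f_{l+1})$, so that $\Lambda_{0j}=\sum_{l\ge j}w_l$.
By~\eqref{Tails}, $f_l\le\ee^{\frac23(H_l-H_{l-1})}$ and
$1-f_{l+1}\le\ee^{\frac23(\eta_l-H_l)}$. Hence $w_l\le\pi_l^{2/3}$.
Iterating~\eqref{Compose}, we get
\[
R=3\sum_{j=1}^{n-1}w_{j-1}f_j\Bigl[(\delta P_j-1)\,e_j\,\dd_xU_j
 +r_j(1-P_j)\,e_j^2\,(U_j-k_j)\Bigr].
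\]
By~\eqref{PBound}, the factors $\delta P_j-1$ and $r_j(1-P_j)$ and their
$x$-derivatives are at most $C_l\nu$ in modulus. All other factors are regular,
so it suffices to bound them without derivatives.

Let $j\ge2$. The functions $k-k_{j-1}$, $k-k_j$, and $(k-k_j)^2$ are nonnegative
and increasing for $k\ge k_j$. So~\eqref{VarComp} and Chebyshev's sum inequality give
\begin{multline*}
w_{j-1}f_j\bigl[e_j\dd_xU_j+e_j^2(U_j-k_j)\bigr]
\le Cw_{j-1}f_j\,\EE_j\bigl[(k-k_{j-1})^2(k-k_j)\bigr]\\
\le C\sum_{l>j}\veps_{j-1,l}^3\frac{w_{j-1}w_l}{\Lambda_{0,j-1}}
\le C\sum_{l>j}\veps_{j-1,l}^3\,(w_{j-1}w_l)^{1/2}.
\end{multline*}
For $j=1$ we have $r_1=0$ and
\[
w_0f_1e_1\dd_xU_1\le Cw_0f_1\Var_1k
=Cw_0\sum_{1\le i<l}\veps_{il}^2\frac{w_iw_l}{\Lambda_{01}}
\le Cw_0\sum_{1\le i<l}\veps_{il}^2(w_iw_l)^{1/2}.
\]
Summing over $j$ and using $w_l\le\pi_l^{2/3}$, we obtain~\eqref{Resid}.
\end{proof}

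The function $h=H+\vph$ solves~\eqref{Pot} if and only if
\begin{equation}\label{Phi}
\vph_s=L\vph+N+R,
\end{equation}
where
\[
L\vph=\delta\vph_{xxx}+3(V\vph_x)_x+3V^2\vph_x,\qquad
N=\tfrac32(\vph_x^2)_x+3V\vph_x^2+\vph_x^3 .
\]
We measure $\vph$ with the weights
\begin{equation}\label{Weight}
m=\Bigl(\sum_{i<j}g_{ij}\Bigr)^{-1},\qquad
g_{ij}=c_{ij}\,(\pi_i\pi_j)^\beta\exp\bigl(\tfrac18\beta\veps_{ij}^2(s_0-s)\bigr),
\end{equation}
where $s_0\in\BBR$ and the constants $c_{ij}>0$ are arbitrary. For a fixed
$\beta$, any two such weights are comparable on bounded intervals of $s$. The
freedom in the $c_{ij}$ will turn an energy estimate into a pointwise one.

\begin{lemma}\label{Energy}
There are $\beta\in(0,\frac13]$ and $\varkappa\in(0,\frac16\delta\beta]$,
depending only on $J$ and $K$, with the following property. Let $\vph$
solve~\eqref{Phi} for $s_1\le s\le s_0$, with $m^{1/2}\vph$ continuous in $s$ in
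all Sobolev norms. Suppose that $\vph|_{s=s_1}=0$ and $|\vph|_3\le\varkappa$.
Then, at $s=s_0$,
\begin{equation}\label{Apriori}
\int m|\vph|_4^2\,\Id x\le C\nu^2\sum_{i<j}\frac{I_{ij}(s_0)}{c_{ij}},\qquad
|\vph|_3\le C\nu\sum_{i<j}I_{ij}(s_0)^{1/2}(\pi_i\pi_j)^{\beta/2}.
\end{equation}
The functions $I_{ij}$ do not depend on $\vph$, $s_1$, or the $c_{ij}$, and they satisfy
\begin{equation}\label{IBound}
I_{ij}(s)\le C\veps_{ij}\quad\text{for all }s,\qquad
I_{ij}(s)=O(\ee^{-\gamma|s|})\quad\text{as }s\to-\infty.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the weight.} If $X_s=LX+Z$, then integration by parts gives
\[
\frac{\Id}{\Id s}\int mX^2=-\int(6Vm-3\delta m_x)X_x^2+\int MX^2+2\int mXZ,
\]
where $M=m_s-\delta m_{xxx}+3(Vm_x)_x-3(V^2m)_x$. In terms of $\ell=-\log m$,
\begin{multline}\label{MForm}
M/m=-(\ell_s-3V^2\ell_x)-6VV_x+3V(\ell_x^2-\ell_{xx})-3V_x\ell_x\\
+\delta(\ell_{xxx}-3\ell_x\ell_{xx}+\ell_x^3).
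\end{multline}
Let $\langle\cdot\rangle$ be the average over the pairs $i<j$ with the masses
$mg_{ij}$. Put
\[
y_{ij}=k_i+k_j-2V,\qquad q_{ij}=(k_i-V)^2+(k_j-V)^2,\qquad q=\langle q_{ij}\rangle,
\]
so that $2q_{ij}=y_{ij}^2+\veps_{ij}^2$. With
$Q(k)=k^3-V^3-3V^2(k-V)=(k-V)^2(k+2V)$, differentiation of~\eqref{Weight} yields
\begin{gather*}
\ell_x=\beta\langle y\rangle,\qquad
\ell_{xx}=\beta^2\bigl\langle(y-\langle y\rangle)^2\bigr\rangle-2\beta V_x,\\
\ell_{xxx}=\beta^3\bigl\langle(y-\langle y\rangle)^3\bigr\rangle-2\beta V_{xx},\\
\ell_s-3V^2\ell_x=\beta\bigl\langle Q(k_i)+Q(k_j)-\tfrac18\veps_{ij}^2\bigr\rangle
 -2\beta(H_s-V^3).
\end{gather*}
Recall that $k_j\ge1$ in every pair. If $V\ge\frac12$, then
$Q(k_i)+Q(k_j)\ge q_{ij}$. If $V\le\frac12$, then $|k_i-V|\le k_j-V$, so
$Q(k_j)\ge\frac12q_{ij}$, and also $q_{ij}\ge\frac14$. In both cases the last
average above is at least $q/4$. Now~\eqref{MForm}, \eqref{Struct}, and
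$|y_{ij}|\le2K$ give
\[
M/m\le-\tfrac14\beta q+C\beta^2q+(C\beta-6V)V_x .
\]
The last term is positive only where $V<C\beta/6$. For small $\beta$ we have
$q\ge\frac14$ there, and since $V_x\le CV$, this term is also at most a constant
times $\beta^2q$. We fix $\beta\le\frac13$ so small that $M\le-\frac18\beta qm$.
Since $\delta\beta<1$, we also have
\begin{equation}\label{Visc}
6V+3\delta\ell_x=6(1-\delta\beta)V+3\delta\beta\langle k_i+k_j\rangle\ge3\delta\beta .
\end{equation}
Thus, for every choice of the $c_{ij}$,
\begin{equation}\label{Lin}
\frac{\Id}{\Id s}\int mX^2+3\delta\beta\int mX_x^2+\frac\beta8\int mqX^2\le2\int mXZ .
\end{equation}

\emph{Step 2: the energy estimate.} Put $E_l=\int m(\dd_x^l\vph)^2$ and
$\Theta=\int m|R|_3^2/q$. Note that $|m_x|\le Cm$ and $q\le C$. After one
integration by parts in the first term of $N$, we get
$\bigl|\int m\vph N\bigr|\le C\varkappa E_1$. Also
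$2|\vph R|\le\frac18\beta q\vph^2+8R^2/(\beta q)$. For small $\varkappa$,
inequality~\eqref{Lin} with $X=\vph$ gives
\[
\dot E_0+2\delta\beta E_1\le C\Theta .
\]
For $1\le l\le4$ take $X=\dd_x^l\vph$ and $Z=[\dd_x^l,L]\vph+\dd_x^l(N+R)$. The
commutator is a combination of $\dd_x\vph,\dots,\dd_x^{l+1}\vph$ with bounded
coefficients. In $\int mX\dd_x^l(N+R)$ we move one derivative onto $mX$. Each
monomial in $\dd_x^{l-1}N$ is at least quadratic in
$\dd_x\vph,\dots,\dd_x^{l+1}\vph$, and at most one of its factors has order
greater than three. So
$\int m(\dd_x^{l-1}N)^2\le C\varkappa^2(E_1+\dots+E_{l+1})$. For small
$\varkappa$, Young's inequality gives
\[
\dot E_l+2\delta\beta E_{l+1}\le C(E_1+\dots+E_l)+C\Theta .
\]
We multiply the $l$-th inequality by $\sigma^l$ and sum over $0\le l\le4$. If
$\sigma=\sigma(J,K)>0$ is small, then the terms $E_1,\dots,E_4$ on the right are
absorbed on the left. Hence $\int m|\vph|_4^2\le C\int_{s_1}^{s_0}\Theta\,\Id s$
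at $s=s_0$.

Next, $m/q=\bigl(\sum g_{ij}q_{ij}\bigr)^{-1}\le2\bigl(\sum\veps_{ij}^2g_{ij}\bigr)^{-1}$.
By~\eqref{Resid} and the Cauchy--Schwarz inequality,
$m|R|_3^2/q\le C\nu^2\sum R_{ij}^2/(\veps_{ij}^2g_{ij})$. This proves the first
bound in~\eqref{Apriori}, with
\[
I_{ij}(s_0)=\int_{-\infty}^{s_0}\int_\BBR
\Bigl[\chi_{ij}\veps_{ij}^4(\pi_i\pi_j)^{1/3}+\veps_{ij}^2(\pi_0\pi_i\pi_j)^{1/3}\Bigr]
\ee^{-\frac18\beta\veps_{ij}^2(s_0-s)}\,\Id x\,\Id s .
\]

\emph{Step 3: the pointwise estimate.} Sobolev's inequality and $|m_x|\le Cm$ give
$m|\vph|_3^2\le C\int m|\vph|_4^2$. Thus, at any point $(x_0,s_0)$,
\[
|\vph|_3^2\le C\nu^2\Bigl(\sum_{i<j}c_{ij}(\pi_i\pi_j)^\beta\Bigr)
 \Bigl(\sum_{i<j}\frac{I_{ij}(s_0)}{c_{ij}}\Bigr).
\]
Choose $c_{ij}$ to be the value of $I_{ij}^{1/2}(\pi_i\pi_j)^{-\beta/2}$ at that
point. This gives the second bound in~\eqref{Apriori}.

\emph{Step 4: the integrals $I_{ij}$.} Write $\veps=\veps_{ij}$. Since
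$H\ge\max(0,\eta_i,\eta_j)$,
\begin{equation}\label{PiBounds}
\pi_i\pi_j\le\ee^{-|\eta_j-\eta_i|},\qquad
\pi_0\pi_i\pi_j\le\ee^{-\max(|\eta_i|,|\eta_j|)} .
\end{equation}
So $\int(\pi_i\pi_j)^{1/3}\Id x\le6/\veps$, and the first term contributes at most
$48\veps/\beta$ to $I_{ij}$. If $k_i<\frac12$, then $\veps>\frac12$, and the
second term is at most $4\veps^4(\pi_i\pi_j)^{1/3}$, so the same computation
applies. If $k_i\ge\frac12$, we integrate the second term in the variables
$(\eta_i,\eta_j)$. The Jacobian is $k_ik_j(k_i+k_j)\veps\ge\veps/2$, so this term
also contributes at most $C\veps$.

For the decay in~\eqref{IBound} it suffices to show that both terms are
$O(\ee^{-\gamma(|x|+|s|)})$ for $s\le0$. For the second term this follows
from~\eqref{PiBounds}. If $\chi_{ij}=1$, take $l$ with $i<l<j$ and put
$\zeta(k)=kx+k^3s$. Then $\pi_i\pi_j\le C'\ee^{-\Xi}$, where
\[
\Xi(x,s)=2\max\bigl(\zeta(k_i),\zeta(k_l),\zeta(k_j)\bigr)-\zeta(k_i)-\zeta(k_j)\ge0 .
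\]
This function vanishes only if $\zeta(k_i)=\zeta(k_j)\ge\zeta(k_l)$. For $s<0$
that is impossible, because $\zeta$ is strictly concave on $k>0$. For $s=0$ it
forces $x=0$. As $\Xi$ is continuous and homogeneous of degree one,
$\Xi\ge\gamma(|x|+|s|)$ for $s\le0$.
\end{proof}

With this $\beta$, we define the scale-invariant \emph{interaction strength}
\begin{equation}\label{Omega}
\Omega=\sup_{(x,s)\in\BBR^2}\ \sum_{i<j}
\Bigl(\frac{k_j-k_i}{k_n}\Bigr)^{1/2}(\pi_i\pi_j)^{\beta/2}
\ \le\ n^2\Bigl(1-\frac{k_1}{k_n}\Bigr)^{1/2}.
\end{equation}

\begin{state}\label{Exist}
There are $s_*\in(-\infty,+\infty]$ and a smooth real solution $h=H+\vph$
of~\eqref{Pot} on $\BBR\times(-\infty,s_*)$ such that
\begin{equation}\label{Close}
|\vph|_3\le C\nu\sum_{i<j}I_{ij}(s)^{1/2}(\pi_i\pi_j)^{\beta/2}.
\end{equation}
There is $c=c(J,K)>0$ such that $s_*=+\infty$ whenever $\nu\Omega\le c$.
\end{state}

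\begin{proof}
By~\eqref{IBound}, the right-hand side of~\eqref{Close} tends to zero uniformly
in $x$ as $s\to-\infty$, and it never exceeds $C\nu\Omega$. Choose $s_*$ so that
it is at most $\varkappa/2$ for $s<s_*$. If $\nu\Omega\le c$ with $c$ small, we
can take $s_*=+\infty$.

For $s_1<s_*$ we solve~\eqref{Phi} with $\vph|_{s=s_1}=0$. Fix one
weight~\eqref{Weight} and put $\psi=m^{1/2}\vph$. On bounded intervals of $s$, the
functions $m^{-1/2}$, $\ell_x$, $\ell_s$, and $V$ are bounded together with all
their $x$-derivatives. Equation~\eqref{Phi} becomes
\[
\psi_s=\delta\psi_{xxx}+D\psi_{xx}+B+m^{1/2}R,\qquad
D=3V+\tfrac32\delta\ell_x+3\vph_x .
\]
Here $D$ and $B$ are polynomials in $\psi$, $\psi_x$ whose coefficients are
bounded with all their $x$-derivatives, and $B$ has no constant term.
By~\eqref{Resid} and~\eqref{PiBounds}, the source $m^{1/2}R$ and its
$x$-derivatives decay exponentially in $x$. By~\eqref{Visc}, $D\ge\delta\beta$
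when $|\vph_x|\le\varkappa$, so the equation is uniformly dissipative.

Its local theory is standard. While $D\ge\delta\beta/2$, one integration by parts
and Moser's product estimates give, for the Sobolev norms of order $l\ge3$,
\begin{equation}\label{Tame}
\frac{\Id}{\Id s}\|\psi\|_l^2+\frac{\delta\beta}{2}\|\psi\|_{l+1}^2
 \le C'\bigl(1+\|\psi\|_l^2\bigr),
\end{equation}
where $C'$ depends on $l$, on the time interval, and on a bound for $\|\psi\|_3$.
The same inequality holds uniformly in $\epsilon>0$ if we add
$-\epsilon\psi_{xxxx}$ to the equation, which makes it semilinear parabolic. The
limit $\epsilon\to0$ gives a local solution that is continuous in all Sobolev
norms. It continues as long as $D\ge\delta\beta$ and $\|\psi\|_3$ stays bounded.

While $|\vph|_3\le\varkappa$ and $s<s_*$, Lemma~\ref{Energy} bounds $\|\psi\|_4$
and improves the pointwise bound to $|\vph|_3\le\varkappa/2$. By continuity, the
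solution exists on $[s_1,s_*)$ and satisfies~\eqref{Close}. On each compact
interval of $s$, the bound for $\|\psi\|_4$ does not depend on $s_1$. The gain of
one derivative in~\eqref{Tame} then bounds all higher norms on compact intervals,
uniformly as $s_1\to-\infty$. A subsequence converges, locally uniformly with all
derivatives, to the required solution.
\end{proof}

It remains to find the asymptotics of $h$. We show that
\begin{align}
h&=\sum_{j=1}^nF_{r_j}(\eta_j-\eta_{j-1})+O(\ee^{-\gamma|s|})&&\text{as }s\to-\infty,
\label{Out}\\
h&=F_0(\eta_n)+O(\ee^{-\gamma s})&&\text{as }s\to+\infty,\text{ if }s_*=+\infty,
\label{In}
\end{align}
uniformly in $x$ and together with three $x$-derivatives.

\begin{proof}
The $x$-derivatives of $H$ and of the main terms in~\eqref{Out}, \eqref{In} are
bounded. By the Landau--Kolmogorov inequality, it is therefore enough to prove
these formulas for $H$ without derivatives, and to show that $|\vph|_3$ is
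exponentially small.

Let $s\to-\infty$. Then $|\vph|_3$ is exponentially small by~\eqref{Close}
and~\eqref{IBound}. We have
\[
d_l:=\eta_l-\eta_{l-1}
=(k_l-k_{l-1})\bigl(x+(k_{l-1}^2+k_{l-1}k_l+k_l^2)s\bigr)+\mathrm{const},
\]
and the numbers $k_{l-1}^2+k_{l-1}k_l+k_l^2$ increase strictly with $l$. So for
large $|s|$ and each $x$ there is an index $j$ such that $d_l\ge\gamma|s|$ for
$l<j$ and $d_l\le-\gamma|s|$ for $l>j$. Write $\approx$ for equality up to an
exponentially small error. By~\eqref{Tails} and descending induction,
$H_l\approx\eta_l$ for $l\ge j$. For $l<j$ we have $H_l-\eta_{l-1}\ge d_l$, hence
$H_{l-1}\approx H_l$. Thus $H\approx\eta_{j-1}+F_{r_j}(d_j)$. Since
$F_{r_l}(d_l)\approx d_l$ for $l<j$ and $F_{r_l}(d_l)\approx0$ for $l>j$, this
proves~\eqref{Out}.

Let $s\to+\infty$. For $1\le i<n$, small $\gamma$, and large $s$,
\begin{equation}\label{Hidden}
\eta_i-\frac{k_i}{k_n}\eta_n=-k_i(k_n^2-k_i^2)s+\mathrm{const}\le-2\gamma s .
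\end{equation}
Since $H\ge\max(0,\eta_n)\ge(k_i/k_n)\eta_n$, we get $\pi_i\le\ee^{-2\gamma s}$.
So $|\vph|_3$ is exponentially small by~\eqref{Close} and~\eqref{IBound}. Recall
that $H=F_0(H_1)$ and $0<F_0'<1$. Where $\eta_n\ge-\gamma s$,
inequality~\eqref{Hidden} gives $H_j-\eta_{j-1}\ge\eta_n-\eta_{j-1}\ge\gamma s$ for
all $j\ge2$, hence $H_1\approx\eta_n$. Where $\eta_n\le-\gamma s$, it gives
$\eta_j\le-\gamma s$ for all $j\ge1$. There $H_1\le-\gamma s+\frac32n$
by~\eqref{Tails}, so $H\approx0\approx F_0(\eta_n)$. This proves~\eqref{In}.
\end{proof}

Returning to the time $t=-\delta s$, we have established the following theorem.

\begin{theor}\label{Main}
Let $a>0$, $n\ge2$, $0<k_1<\dots<k_n$, and $\alpha_1,\dots,\alpha_n>0$ be
arbitrary. Then~\eqref{SKdV} has a smooth solution~\eqref{Ansatz}, defined for all
$x$ and $t>T$ with some $T\in[-\infty,\infty)$, with the following properties.
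\begin{enumerate}
\item
As $t\to+\infty$,
\[
h=F_0(\eta_1)+\sum_{j=2}^nF_{r_j}(\eta_j-\eta_{j-1})+O(\ee^{-\gamma t}).
\]
This is the \emph{slowest} soliton, preceded by $n-1$ fronts that move away from
it with the speeds $(k_{j-1}^2+k_{j-1}k_j+k_j^2)/\delta$.
\item
Let $a$ lie in a compact set $J\subset(0,\infty)$, let $k_n\le Kk_2$, and suppose that
\begin{equation}\label{Cond}
\frac{|(a-1)(a-4)|}{(a+2)^2}\,\Omega\le c(J,K),
\end{equation}
where $\Omega$ is given by~\eqref{Omega} and $c(J,K)>0$ depends on nothing else.
Then $T=-\infty$, and as $t\to-\infty$,
\[
h=F_0(\eta_n)+O(\ee^{-\gamma|t|}).
\]
Only the \emph{fastest} soliton is visible, and the other $n-1$ are virtual.
\item
Under condition~\eqref{Cond} there are no phase shifts: the incoming and the
outgoing waves are given by the same phases~\eqref{Phases}.
\end{enumerate}
The error terms are uniform in $x$, together with three $x$-derivatives, so the
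asymptotics hold for both components of~$u$.
\end{theor}

For $a\in\{1,4\}$, condition~\eqref{Cond} always holds, and~\eqref{Close} shows
that $h$ is the function~\eqref{Tau} of~\cite{KH}. The corollary lists three
other situations in which the condition holds.

\begin{cor}
\begin{enumerate}
\item\label{Near}
For given $n$ and $K$ there is an open set of values of $a$, containing $1$ and
$4$, on which~\eqref{Cond} holds for all wave numbers with $k_n\le Kk_2$ and all
$\alpha_j$. For $n=2$, this places no restriction on the wave numbers.
\item\label{Cluster}
For every $a>0$ there is $c(a)>0$ such that~\eqref{Cond} holds for all $n$ and all
$\alpha_j$ whenever $1-k_1/k_n\le c(a)\,n^{-4}$.
\item\label{Cascade}
Let $a>0$, and take any two solitons with wave numbers $k_{\min}<k_{\max}$ and
arbitrary positions. There is a smooth solution of~\eqref{SKdV}, defined for all
$x$ and $t$, along which the faster soliton decays into the slower one as
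described in Theorem~\ref{Main}. Any finite subset of $(k_{\min},k_{\max})$ can be
included among the wave numbers of its virtual solitons.
\end{enumerate}
\end{cor}

\begin{proof}
Parts~(\ref{Near}) and~(\ref{Cluster}) follow from the inequality
in~\eqref{Omega}. For the first take $J=[\frac12,5]$, and for the second take
$J=\{a\}$ and $K=2$.

For~(\ref{Cascade}) let $c=c(\{a\},k_{\max}/k_{\min})$. This constant does not
depend on $n$. So we can choose $k_{\min}=k_1<\dots<k_n=k_{\max}$, including the
given finite set, with $k_{j+1}-k_j\le c^2k_n/4$ for $1\le j<n$. Put
$\alpha_j=\exp(-\mu k_j^4)$, where $\mu$ will be large.

Let $1\le i<l<j$. Write $k_l^2=\omega k_i^2+(1-\omega)k_j^2$ with $0<\omega<1$,
and put $b_i=\omega k_l/k_i$ and $b_j=(1-\omega)k_l/k_j$. Then
$b_ik_i+b_jk_j=k_l$ and $b_ik_i^3+b_jk_j^3=k_l^3$. The strict convexity of
$y^{-1/2}$ and $y^{3/2}$ gives $b_i+b_j>1$ and
$\Delta:=b_ik_i^4+b_jk_j^4-k_l^4>0$. Since $H\ge\max(0,\eta_l)$,
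\[
\pi_i^{b_i}\pi_j^{b_j}=\exp\bigl(\eta_l-\mu\Delta-(b_i+b_j)H\bigr)\le\ee^{-\mu\Delta}.
\]
Hence all products $\pi_i\pi_j$ with $j>i+1$ are bounded on $\BBR^2$ by a number
$\vartheta$ that tends to zero as $\mu\to\infty$. For $i<j$ we then have
$(\pi_i\pi_{i+1})(\pi_j\pi_{j+1})\le\pi_i\pi_{j+1}\le\vartheta$. So at each point
at most one of the products $\pi_i\pi_{i+1}$ exceeds $\vartheta^{1/2}$. Therefore
$\Omega\le c/2+n^2\vartheta^{\beta/4}\le c$ for large $\mu$, and~\eqref{Cond}
holds because $\nu<1$.

Finally, translations of $x$ and $t$ give $\alpha_1$ and $\alpha_n$ any positive
values, since the vectors $(k_1,k_1^3)$ and $(k_n,k_n^3)$ are linearly independent.
\end{proof}

\begin{rem}
Condition~\eqref{Cond} is used only to continue the solution backwards in $t$
through the collisions. We have not computed the constant $c$, and we do not know
whether the condition can be dropped for all $a>0$, wave numbers, and phases. As
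in~\cite{KH}, the odd components of our solutions are zero.
\end{rem}

\paragraph*{Conclusion.}
The solutions of Kiselev and Hussin belong, up to complex conjugation, to the
class of superfields $u=-\ii v(x+\ii\theta_1\theta_2,t)$ with real $v$. In this
class we have determined exactly when spontaneous decay occurs. For $a\le0$ there
are no solitons that join the vacuum to a nonzero constant, by
Proposition~\ref{Fronts}(\ref{NoSol}). For every $a>0$ such solitons exist, and
each of them can decay into any slower one without a phase shift. By~\eqref{In},
at early times the decaying solution differs from the pure soliton by an
exponentially small amount, uniformly in $x$. The values $a=1$ and $a=4$ are
special in that the nested function~\eqref{Nest} is then an exact solution. The
decay itself takes place on the whole half-line $a>0$.

\end{document}
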